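\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{claim}[defi]{Claim}
\newtheorem{fact}[defi]{Fact}
\newtheorem{quest}{Question}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\res}{\restriction}

\title{Borel chromatic numbers of locally countable graphs and the maximality of $E_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove in ZFC that, if $\kappa$ is the Borel chromatic number of $E_0$, then every locally countable analytic graph has Borel chromatic number at most $\cf([\kappa]^\omega)$. This bound is $\kappa$ itself whenever $\kappa<\aleph_\omega$, and then all non-smooth countable Borel equivalence relations, hyperfinite or not, have the same Borel chromatic number. Closed graphs behave in the opposite way: consistently, with arbitrarily large continuum, every uncountable cardinal up to $2^{\aleph_0}$ is the Borel chromatic number of a closed locally countable graph. The upper bound comes from a transfinite recursion that turns a transversal of $E_0$ into a transversal of any countable Borel equivalence relation. We apply it to proper forcing, to regularity properties, and to weak forms of choice.
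\end{abstract}

\section{Introduction}

This article is about the cardinal characteristics of the continuum that arise from coloring locally countable graphs with Borel sets.

Let $G$ be a graph on a Polish space $X$. A set is \emph{$G$-independent} iff it spans no edge, and the \emph{Borel chromatic number} $\chi_B(G)$ is the least number of Borel $G$-independent sets needed to cover $X$. We call $G$ \emph{locally countable} iff each vertex has countably many neighbors, and \emph{closed} iff $G\cup\Id_X$ is closed. An equivalence relation $E$ is treated as the graph $E\setminus\Id_X$, whose independent sets are the \emph{partial transversals} of $E$. A countable Borel equivalence relation is \emph{smooth} iff it has a Borel transversal or, equivalently, iff its Borel chromatic number is countable.

Uncountable Borel chromatic numbers were introduced as cardinal characteristics by Geschke \cite{geschke}. Three graphs on $2^\omega$ have received most of the attention. The graph $G_0$ of Kechris, Solecki and Todor\v{c}evi\'c \cite{kst} has the least uncountable Borel chromatic number among analytic graphs. The graph $G_1$ joins sequences that differ in exactly one place, and $E_0$ is the relation of eventual equality. One has $\chi_B(G_0)\leq\chi_B(G_1)\leq\chi_B(E_0)$. Each inequality is consistently strict, by work of Gaspar and Geschke \cite{gg} and Zapletal \cite{zap04,zap19}, and Po\'or and Shelah \cite{ps} made both strict in a single model. Banerjee and Gaspar \cite{bg} studied the Miller and Laver models. There they covered certain locally countable $F_\sigma$ graphs on compact totally disconnected spaces, $E_0$ among them, by ground model Borel independent sets. They asked whether the assumptions on the space and on the complexity of the graph are needed \cite[Questions 1 and 3]{bg}.

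Two structural problems lie behind this work. Does the hierarchy of Borel chromatic numbers of locally countable graphs continue above $E_0$? And how many different values can it take?

It is natural to expect that the hierarchy continues. Under Borel reducibility, $E_0$ is the \emph{least} non-smooth countable Borel equivalence relation \cite{hkl}, and there are continuum many incomparable ones above it \cite{ak}. We show that Borel chromatic numbers do not see this structure. If $\kappa=\chi_B(E_0)$, then
\[\chi_B(G)\leq\cf([\kappa]^\omega)\]
for every locally countable analytic graph $G$ (Theorem \ref{main}). The right-hand side equals $\kappa$ if $\kappa<\aleph_\omega$. It also does so if $\kappa$ has uncountable cofinality and $0^\sharp$ does not exist. In these cases every non-smooth countable Borel equivalence relation, Turing equivalence for instance, has Borel chromatic number exactly $\chi_B(E_0)$ (Corollary \ref{collapse}). We do not know whether this equality holds with no assumption on $\kappa$.

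The proof also gives a preservation theorem. For an arbitrary proper forcing, if the ground model Borel independent sets cover the space for $E_0$, then they do so for every locally countable analytic graph on every Polish space (Corollary \ref{proper}). For locally countable graphs, this reduces the two questions of Banerjee and Gaspar to the single case of $E_0$, whatever the proper forcing.

For the second problem, the number of values can be as large as possible. It is consistent, with the continuum arbitrarily large, that \emph{every} uncountable cardinal up to $2^{\aleph_0}$ is the Borel chromatic number of a closed locally countable graph (Theorem \ref{many} and Corollary \ref{all}). In particular there can be $2^{\aleph_0}$ different Borel chromatic numbers.

Section \ref{recursion} describes the recursion behind the upper bound, which is proved in Section \ref{upper}. The forcing construction is in Section \ref{forcing}. Section \ref{regularity} gives applications to $\boldsymbol{\Delta}^1_2$ sets and to ZF+DC, and Section \ref{questions} lists some open problems.

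\section{Retractions and ladder systems}\label{recursion}

In this section we work in ZF and make no definability assumptions. Let $E$ be an equivalence relation on a set $X\subseteq 2^\omega$. Suppose that the functions $f_n:X\to X$ \emph{enumerate} $E$, that is,
\[[x]_E=\{f_n(x)\ |\ n\in\omega\}\quad\text{for all }x\in X.\]

A \emph{retraction} is a function $r$, defined on an $E$-invariant subset of $X$, such that $r(x)\mathrel{E}x$ and $r(r(x))=r(x)$ for all $x$ in its domain. Its kernel $\ker r=\{(x,y)\ |\ r(x)=r(y)\}$ is a subrelation of $E$, and $r$ chooses one point from each class of the kernel. We shall enlarge the kernel until it is all of $E$. The first claim shows that some progress is always possible.

\begin{claim}\label{successor}
From a retraction $r$ one can define a retraction $r^+$ with the same domain such that $\ker r\subseteq\ker r^+$. The inclusion is strict on every $E$-class on which $r$ is not constant.
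\end{claim}

\begin{proof}
Fix an ordering of $\omega\times 2^{<\omega}$ of type $\omega$. Call $t$ \emph{$(n,s)$-movable} iff
\[r(t)=t,\qquad s\subseteq t,\qquad s\not\subseteq r(f_n(t)).\]
Let $C$ be an $E$-class in the domain of $r$. If $r$ is constant on $C$, let $r^+=r$ on $C$. Otherwise $C$ contains two distinct fixed points of $r$, so it contains an $(n,s)$-movable point for some $(n,s)$. Take the first such pair, and for $x\in C$ put
\[r^+(x)=\begin{cases} r(f_n(r(x))), &\text{if $r(x)$ is $(n,s)$-movable},\\ r(x), &\text{otherwise}.\end{cases}\]
In both cases $r^+(x)$ is a fixed point of $r$ that is not $(n,s)$-movable, so $r^+$ is a retraction. Since $r^+(x)$ depends only on $r(x)$, we have $\ker r\subseteq\ker r^+$. If $t\in C$ is $(n,s)$-movable, then $t$ and $r(f_n(t))$ are identified by $r^+$ but not by $r$.
\end{proof}

The relation $E_0$ enters at limit stages. The next claim is a weak form of the theorem of Dougherty, Jackson and Kechris that countable hypersmooth Borel equivalence relations are hyperfinite \cite[Theorem 5.1]{djk}.

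\begin{claim}\label{limit}
Let $(s_k)_{k\in\omega}$ be retractions with a common domain. Suppose that $s_0$ is the identity and that the kernels increase, with union $F$. Then one can define a function $\Phi$ into $2^\omega$ that maps each $F$-class injectively into an $E_0$-class.
\end{claim}

\begin{proof}
Let $n_k(x)$ be the least $n$ with $f_n(s_{k+1}(x))=s_k(x)$. Fix a bijection $\langle\cdot,\cdot\rangle:\omega^2\to\omega$, and let $\Phi(x)$ be the characteristic function of
\[\{\langle k,n_k(x)\rangle\ |\ k\in\omega\}.\]
Suppose that $x\mathrel{F}y$, and take $K$ with $s_k(x)=s_k(y)$ for all $k\geq K$. Then $n_k(x)=n_k(y)$ for $k\geq K$, so $\Phi(x)\mathrel{E_0}\Phi(y)$. If moreover $\Phi(x)=\Phi(y)$, then $n_k(x)=n_k(y)$ for all $k$. By downward induction from $K$ we get $s_k(x)=s_k(y)$ for all $k$, and $k=0$ gives $x=y$.
\end{proof}

An \emph{oracle} is a function $\sigma$, defined on an $E_0$-invariant subset of $2^\omega$, that is constant on $E_0$-classes and satisfies $\sigma(y)\mathrel{E_0}y$. It is \emph{total} iff its domain is $2^\omega$. Thus a total oracle amounts to a transversal of $E_0$. A \emph{ladder system} assigns to each limit ordinal $\lambda<\omega_1$ an increasing cofinal function $c_\lambda:\omega\to\lambda$. We require $c_\lambda(0)=0$.

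Fix a ladder system and an oracle $\sigma$. For $\alpha<\omega_1$ we define retractions $r^\sigma_\alpha$, with decreasing domains $X^\sigma_\alpha$, whose kernels increase with $\alpha$ on each class where they are defined.
\begin{itemize}
\item[(1)] $r^\sigma_0$ is the identity on $X$.
\item[(2)] $r^\sigma_{\alpha+1}=(r^\sigma_\alpha)^+$.
\item[(3)] For a limit $\lambda$, apply Claim \ref{limit} to the restrictions of the maps $r^\sigma_{c_\lambda(k)}$ to $\bigcap_{\alpha<\lambda}X^\sigma_\alpha$, obtaining $F$ and $\Phi^\sigma_\lambda$. Let $X^\sigma_\lambda$ be the union of those $E$-classes in this intersection that $\Phi^\sigma_\lambda$ maps into the domain of $\sigma$. For $x\in X^\sigma_\lambda$ put
\[h(x)=\sum\left\{2^i\ \middle|\ \Phi^\sigma_\lambda(x)(i)\neq\sigma(\Phi^\sigma_\lambda(x))(i)\right\}.\]
On each $F$-class, $\sigma\circ\Phi^\sigma_\lambda$ is constant and $\Phi^\sigma_\lambda$ is injective, so $h$ is injective. Let $r^\sigma_\lambda(x)$ be the point of $[x]_F$ at which $h$ is least. This is a retraction with kernel $F\res X^\sigma_\lambda$.
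\end{itemize}

\begin{thm}[ZF]\label{selection}
Suppose that there is a ladder system and that $\sigma$ is a total oracle. Then for every $E$-class $C$ there is $\alpha<\omega_1$ such that $r^\sigma_\alpha$ is constant on $C$. In particular, $E$ has a transversal.
\end{thm}

\begin{proof}
Since $\sigma$ is total, $X^\sigma_\alpha=X$ for all $\alpha$. Fix $x\in C$, and suppose that no $r^\sigma_\alpha$ is constant on $C$. By Claim \ref{successor}, for each $\alpha<\omega_1$ there is a least $\langle m,n\rangle$ with
\[(f_m(x),f_n(x))\in\ker r^\sigma_{\alpha+1}\setminus\ker r^\sigma_\alpha.\]
As the kernels increase, this defines an injection of $\omega_1$ into $\omega$, which is impossible. To get a transversal, choose from each class $C$ the value of the first $r^\sigma_\alpha$ that is constant on $C$.
\end{proof}

The recursion does not reduce $E$ to $E_0$. The points at which $\sigma$ is consulted depend on its earlier values, and the number of steps depends on the class.

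\section{Assembling Borel independent sets}\label{upper}

We return to ZFC. For an uncountable cardinal $\kappa$, let $\cf([\kappa]^\omega)$ be the least size of a family of countable subsets of $\kappa$ such that every countable subset of $\kappa$ is contained in a member of the family. This cardinal is at least $\kappa$, and it equals $\kappa$ if $\kappa<\aleph_\omega$ or $\kappa^{\aleph_0}=\kappa$. If $0^\sharp$ does not exist, then by Jensen's covering lemma it equals $\kappa$ when $\cf(\kappa)>\omega$, and $\kappa^+$ otherwise. Note that $\chi_B(E_0)$ is uncountable, because Borel partial transversals of $E_0$ are meager.

\begin{thm}\label{main}
Let $G$ be a locally countable analytic graph on a Polish space $X$.
\begin{itemize}
\item[(a)] If $\kappa=\chi_B(E_0)$, then $\chi_B(G)\leq\cf([\kappa]^\omega)$.
\item[(b)] Let $M$ be an inner model of ZFC in which $X$ and $G$ are coded, and suppose that every countable set of ordinals is contained in a set that is countable in $M$. If every point of $2^\omega$ lies in a Borel partial transversal of $E_0$ coded in $M$, then every point of $X$ lies in a Borel $G$-independent set coded in $M$.
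\end{itemize}
\end{thm}

If $E$ is a non-smooth countable Borel equivalence relation, then $E_0$ embeds continuously into $E$ \cite{hkl}, so $\chi_B(E_0)\leq\chi_B(E)$. If $G$ is analytic and $\chi_B(G)$ is uncountable, then there is a continuous homomorphism from $G_0$ to $G$ \cite[Theorem 6.3]{kst}, so $\chi_B(G_0)\leq\chi_B(G)$. Hence part (a) yields the following.

\begin{cor}\label{collapse}
Suppose that $\kappa=\chi_B(E_0)$ satisfies $\cf([\kappa]^\omega)=\kappa$, for instance that $\kappa<\aleph_\omega$. Then $\chi_B(E)=\chi_B(E_0)$ for every non-smooth countable Borel equivalence relation $E$. Moreover,
\[\chi_B(G_0)\leq\chi_B(G)\leq\chi_B(E_0)\]
for every locally countable analytic graph $G$ with uncountable Borel chromatic number.
\end{cor}

Proper extensions have the covering property required in part (b).

\begin{cor}\label{proper}
Suppose that a proper forcing adds no real outside all ground model Borel partial transversals of $E_0$. Then, for every ground model locally countable analytic graph $G$, every vertex of $G$ in the extension lies in a ground model Borel $G$-independent set.
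\end{cor}

We first replace graphs by equivalence relations.

\begin{fact}\label{enumeration}
Every locally countable analytic graph is contained in a countable Borel equivalence relation, and every countable Borel equivalence relation is enumerated by Borel functions.
\end{fact}

Indeed, by the first reflection theorem \cite[Theorem 35.10]{kechris} the graph is contained in a Borel set $B$ with countable vertical sections. By the Lusin--Novikov theorem \cite[Theorem 18.10]{kechris}, $(B\cap B^{-1})\cup\Id_X$ is the union of the graphs of countably many Borel functions. Their finite compositions enumerate an equivalence relation that contains the graph. The second statement follows directly from the Lusin--Novikov theorem.

After applying a Borel isomorphism, we may therefore use the notation of Section \ref{recursion}, with $X\subseteq2^\omega$ and all $f_n$ Borel. Fix a ladder system. For an oracle $\tau$, an ordinal $\alpha<\omega_1$ and $n\in\omega$, let
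\[S(\tau,\alpha,n)=\left\{x\in X^\tau_\alpha\ \middle|\ r^\tau_\alpha\text{ is constant on }[x]_E\text{ and }x=f_n(r^\tau_\alpha(x))\right\}.\]
This is a partial transversal of $E$. If $r^\tau_\alpha$ is defined and constant on a class $C$, then $C\subseteq\bigcup_{n}S(\tau,\alpha,n)$.

\begin{lem}\label{borel}
Let $\tau$ be an oracle and $\alpha<\omega_1$.
\begin{itemize}
\item[(a)] If $\tau$ is a Borel function with Borel domain, then each $S(\tau,\alpha,n)$ is Borel. It is coded in any inner model of ZFC in which $\alpha$ is countable and which contains $(c_\lambda)_{\lambda\leq\alpha}$ and codes for $X$, $(f_n)_{n\in\omega}$ and $\tau$.
\item[(b)] Let $\sigma$ be a total oracle and $C$ an $E$-class. Suppose that $\tau$ is defined and agrees with $\sigma$ at every point of the countable set
\[Q(C,\alpha)=\{\Phi^\sigma_\lambda(x)\ |\ x\in C,\ \lambda\leq\alpha\text{ a limit}\}.\]
Then $C\subseteq X^\tau_\alpha$ and $r^\tau_\alpha\res C=r^\sigma_\alpha\res C$.
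\end{itemize}
\end{lem}

\begin{proof}
(a) In the definitions of $X^\tau_\beta$ and $r^\tau_\beta$, every quantifier ranges over the natural numbers, over the ordinals below $\beta$, or over an $E$-class. A quantifier over $[x]_E$ is a quantifier over the indices $n$ of the points $f_n(x)$. So $X^\tau_\beta$ and $r^\tau_\beta$ are Borel, by induction on $\beta\leq\alpha$, and hence so is $S(\tau,\alpha,n)$. The same recursion computes Borel codes from the listed parameters, and it can be carried out in the inner model.

(b) The restriction of each step of the recursion to $C$ depends only on the restrictions of the earlier steps to $C$ and, at a limit $\lambda$, on the values of the oracle on the image of $C$ under $\Phi_\lambda$. By induction on $\beta\leq\alpha$, the two recursions agree on $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Fact \ref{enumeration} we may assume that $G$ is a countable Borel equivalence relation $E$ as above.

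(a) Let $(B_\xi)_{\xi<\kappa}$ be Borel partial transversals of $E_0$ that cover $2^\omega$. For $J\subseteq\kappa$ define an oracle $\sigma_J$ as follows. Its domain consists of the $y$ such that $B_\xi$ meets $[y]_{E_0}$ for some $\xi\in J$, and $\sigma_J(y)$ is the unique point of $B_\xi\cap[y]_{E_0}$ for the least such $\xi$. If $J$ is countable, then $\sigma_J$ is Borel with Borel domain. The oracle $\sigma=\sigma_\kappa$ is total. Write $\xi(y)$ for the ordinal used to define $\sigma(y)$, and note that
\[\xi(y)\in J\quad\text{implies}\quad\sigma_J(y)=\sigma(y).\]

Let $\mathcal{J}$ be a cofinal family of countable subsets of $\kappa$, of size $\cf([\kappa]^\omega)$. By Lemma \ref{borel}(a), the sets
\[S(\sigma_J,\alpha,n),\qquad J\in\mathcal{J},\ \alpha<\omega_1,\ n\in\omega,\]
are Borel partial transversals of $E$, and there are at most $\cf([\kappa]^\omega)$ of them. We show that they cover $X$.

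Let $C$ be an $E$-class. By Theorem \ref{selection}, there is $\alpha<\omega_1$ such that $r^\sigma_\alpha$ is constant on $C$. Choose $J\in\mathcal{J}$ containing $\xi(y)$ for all $y$ in the countable set $Q(C,\alpha)$. By Lemma \ref{borel}(b), the map $r^{\sigma_J}_\alpha$ is defined and constant on $C$. Hence $C\subseteq\bigcup_nS(\sigma_J,\alpha,n)$.

(b) Apply Fact \ref{enumeration} in $M$. The statement that the resulting functions enumerate an equivalence relation containing $G$ is $\boldsymbol{\Pi}^1_1$, so it holds in the universe. The covering assumption gives $\omega_1^M=\omega_1$, so we may take the ladder system in $M$. Let $(B_\xi)_{\xi<\kappa}$ be given by an enumeration in $M$ of all codes in $M$ for Borel partial transversals of $E_0$. Let $\mathcal{J}$ consist of the subsets of $\kappa$ that belong to $M$ and are countable there. The argument for (a) now applies. Each $\sigma_J$ with $J\in\mathcal{J}$ is coded in $M$, and therefore so is each $S(\sigma_J,\alpha,n)$, by Lemma \ref{borel}(a).
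\end{proof}

\section{Prescribing Borel chromatic numbers of closed graphs}\label{forcing}

\begin{thm}\label{many}
Assume CH. Let $(\kappa_\xi)_{\xi<\theta}$ be a nonempty sequence of infinite cardinals with $\kappa_\xi^{\aleph_0}=\kappa_\xi$, and let $\mu=(\sum_{\xi<\theta}\kappa_\xi)^{\aleph_0}$. There is a proper $\aleph_2$-cc forcing extension in which $2^{\aleph_0}\leq\mu$ and, for each $\xi<\theta$, some closed locally countable graph on a compact metrizable space has Borel chromatic number $\kappa_\xi$.
\end{thm}

\begin{cor}\label{all}
Assume GCH, and let $\mu$ be a cardinal of uncountable cofinality. In some cofinality-preserving extension, $2^{\aleph_0}=\mu$ and every uncountable cardinal $\lambda\leq\mu$ is the Borel chromatic number of a closed locally countable graph.
\end{cor}

\begin{proof}
Let the $\kappa_\xi$ list the cardinals $\leq\mu$ of uncountable cofinality. In the extension, $\mu$ is a Borel chromatic number, so $2^{\aleph_0}=\mu$. An uncountable $\lambda$ of countable cofinality is the supremum of countably many $\kappa_\xi$, and the disjoint union of the corresponding graphs has Borel chromatic number $\lambda$.
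\end{proof}

Taking $\mu=\aleph_\mu$ gives $2^{\aleph_0}$ different values.

The forcing is a countable support construction in the style of Goldstern and Shelah \cite{gs}. The idea of adding the parameters of the cardinal characteristics generically, in order to separate continuum many of them, is due to Kellner and Shelah \cite{ks}. Here a parameter selects one finite graph at each level, and the selected graphs are multiplied together.

We identify a finite graph with its vertex set, and write $\chi(A)$ for the chromatic number of the subgraph induced on $A$. We define finite graphs $H_n$ by recursion. Given $H_m$ for $m<n$, put
\[N_n=\prod_{m<n}|H_m|,\qquad d_n=(4N_n)^{N_n},\qquad B_n=d_n^{\,n}.\]
For $j<B_n$, in increasing order, put
\[P_{n,j}=N_n+B_n+\sum_{j'<j}|H_{n,j'}|,\qquad d_{n,j}=d_n\,P_{n,j}^{N_n},\]
and choose a finite graph $H_{n,j}$ with $\chi(H_{n,j})\geq d_{n,j}^{\,n}$ and with no cycle of length at most $P_{n,j}$. Such graphs exist by a theorem of Erd\H{o}s \cite{erdos}. Let $H_n$ be the disjoint union of the $H_{n,j}$, which we call its \emph{blocks}.

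Say that $A\subseteq H_n$ is \emph{$k$-large} iff there are at least $d_n^{\,k}$ indices $j$ with
\[\chi(A\cap H_{n,j})\geq d_{n,j}^{\,k}.\]
The set $H_n$ is $n$-large, and it has no $k$-large subset for $k>n$. Every $1$-large set contains an edge.

Let $Y=\prod_nH_n$. Let $H$ be the graph on $Y$ that joins $y$ and $y'$ iff they differ at exactly one $n$, and $y(n)$, $y'(n)$ are adjacent in $H_n$. It is closed and locally countable. For $b\in\prod_nB_n$, let $G_b$ be the restriction of $H$ to the compact set $Y_b=\prod_nH_{n,b(n)}$.

The next lemma is what keeps different graphs $G_b$ apart.

\begin{lem}\label{finite}
Let $A\subseteq H_n$ be $k$-large, where $k\geq1$, and let $j_0<B_n$. Let $g_u:A\to Y$, for $u\in U$, be at most $N_n$ functions with $g_u(v)(n)\in H_{n,j_0}$ for all $u$ and $v$. Then there is a $(k-1)$-large $A'\subseteq A$ such that every $g_u[A']$ is $H$-independent.
\end{lem}

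\begin{proof}
We use the fact that, when a set is split into $c$ pieces, some piece retains at least a $1/c$ fraction of its chromatic number.

Let $S$ be the set of $j\neq j_0$ with $\chi(A\cap H_{n,j})\geq d_{n,j}^{\,k}$. Then $|S|\geq d_n^{\,k}/2$. For $j\in S$ with $j<j_0$, let $A_j=A\cap H_{n,j}$. For $j\in S$ with $j>j_0$, split $A\cap H_{n,j}$ according to the tuple $(g_u(v)(n))_{u\in U}$. There are at most $|H_{n,j_0}|^{N_n}\leq P_{n,j}^{N_n}$ pieces; let $A_j$ be one of largest chromatic number. In both cases
\[\chi(A_j)\geq d_n\,d_{n,j}^{\,k-1}.\]
Put $A^*=\bigcup_{j\in S}A_j$.

Fix $u\in U$. Let $W=g_u[A^*]$ and $W_m=\{y(m)\ |\ y\in W\}$. The set $W_n$ lies in $H_{n,j_0}$ and has at most $\sum_{j<j_0}|H_{n,j}|+B_n\leq P_{n,j_0}$ elements. For $m>n$ we have $|W_m|\leq|H_n|\leq N_m\leq P_{m,j}$ for all $j$. So for each $m\geq n$ the set $W_m$ spans no cycle, and it has a proper coloring $e_m:W_m\to2$. Choose $m^*>n$ such that distinct elements of $W$ differ below $m^*$. Then
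\[y\mapsto\Big(y\res n,\ \sum_{n\leq m<m^*}e_m(y(m))\bmod 2\Big)\]
is a proper coloring of $H\res W$ with at most $2N_n$ colors.

Pull these colorings back along the $g_u$ and take their product. This gives a coloring of $A^*$ with at most $(2N_n)^{N_n}\leq d_n/2$ colors, such that each $g_u$ maps each color class to an $H$-independent set. For each $j\in S$, choose a monochromatic $A'_j\subseteq A_j$ with $\chi(A'_j)\geq d_{n,j}^{\,k-1}$. At least $|S|/(d_n/2)\geq d_n^{\,k-1}$ of the sets $A'_j$ have the same color. Let $A'$ be their union.
\end{proof}

We now define the forcing $\mathbb{P}$. Let $I$ be the disjoint union of sets $I_\xi$ of size $\kappa_\xi$, for $\xi<\theta$. The elements of $I_\xi$ have \emph{type} $\xi$. A condition $p$ consists of a nonempty countable set $\supp(p)\subseteq I$ and nonempty sets $p(i,n)\subseteq H_n$, for $i\in\supp(p)$ and $n\in\omega$, such that:
\begin{itemize}
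\item[(P1)] if $i$ and $i'$ have the same type, then $p(i,n)$ and $p(i',n)$ meet the same blocks;
\item[(P2)] for all $i\in\supp(p)$ and $k\in\omega$, the set $p(i,n)$ is $k$-large for infinitely many $n$.
\end{itemize}
Put $q\leq p$ iff $\supp(q)\supseteq\supp(p)$ and $q(i,n)\subseteq p(i,n)$ for all $i\in\supp(p)$ and $n\in\omega$.

A \emph{column} of $p$ at level $n$ is an element of $\prod_{i\in\supp(p)}p(i,n)$ whose entries at indices of the same type lie in the same block. By (P1), every element of every $p(i,n)$ occurs in a column. Let $Z_n(p)$ be the set of these columns, and let
\[[p]=\prod_{n\in\omega}Z_n(p),\qquad\pos(p,n)=\prod_{m<n}Z_m(p).\]
We view $[p]$ as a compact subset of $Y^{\supp(p)}$. For $s\in\pos(p,n)$, let $p\wedge s$ be obtained by reducing each level $m<n$ to the single column $s(m)$. For each $n$, the conditions $p\wedge s$ are predense below $p$.

Any index can be added to the support of a condition: copy an index of the same type if there is one, and use the full sets $H_n$ otherwise. So a generic filter determines points $x_i\in Y$ for $i\in I$, and parameters $b_\xi\in\prod_nB_n$ such that $x_i\in Y_{b_\xi}$ for all $i\in I_\xi$. Write $x=(x_i)_{i\in I}$. We shall show that $\chi_B(G_{b_\xi})=\kappa_\xi$.

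Call $p$ \emph{normal} iff each level $n$ has a \emph{leader}, that is, an index $i$ such that a column at level $n$ is determined by its entry at $i$. In that case $|\pos(p,n)|\leq N_n$. Also, $p(i',n)$ is a singleton for every $i'$ whose type differs from that of the leader, and any $i$ for which $p(i,n)$ contains an edge is the leader.

Normal conditions are dense. Given $p$, list its support as $(i_k)_{k\in\omega}$ with infinite repetitions, and choose $n_0<n_1<\cdots$ with $p(i_k,n_k)$ $k$-large. At level $n_k$, leave $p(i_k,n_k)$ unchanged, keep one point per block for the other indices of its type, and keep a single point, respecting (P1), for the remaining indices. Reduce all other levels to one column.

For normal $p$ and $q$, write $q\leq_np$ iff $q\leq p$ and, for each $m<n$, restriction to $\supp(p)$ is a bijection from $Z_m(q)$ onto $Z_m(p)$. This implies $q(i,m)=p(i,m)$ for $i\in\supp(p)$ and $m<n$, and it lets us identify $\pos(q,n)$ with $\pos(p,n)$.

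Suppose that $n_0<n_1<\cdots$ and $p_{k+1}\leq_{n_k}p_k$ for all $k$. Suppose also that, for each $i\in\bigcup_k\supp(p_k)$, there are infinitely many $k$ such that $p_k(i,m)$ is $k$-large for some $m<n_k$. Then the eventual values of the $p_k(i,m)$ form a normal condition $q$ with $q\leq_{n_k}p_k$ for all $k$. We call $q$ the \emph{fusion} of the sequence.

\begin{lem}\label{reading}
The forcing $\mathbb{P}$ is proper and, under CH, $\aleph_2$-cc. If $\dot y$ is a name for an element of $Y$ or of $2^\omega$, then there are densely many normal $q$ for which some continuous function $f$ on $[q]$ satisfies $q\Vdash\dot y=f(\dot x\res\supp(q))$.
\end{lem}

\begin{proof}
We first show that for normal $p$, open dense $\mathcal{D}$ and $n\in\omega$, there is $q\leq_np$ with $q\wedge s\in\mathcal{D}$ for all $s\in\pos(q,n)$. Since $\pos(p,n)$ is finite and $\mathcal{D}$ is open, it is enough to treat one $s$ at a time.

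Take a normal $r\leq p\wedge s$ in $\mathcal{D}$ that has a single column at each level below $n$. Let $q$ have the same support as $r$, and agree with $r$ at the levels $m\geq n$. For $m<n$ and $i\in\supp(p)$, let $q(i,m)=p(i,m)$. For $m<n$ and a new index $i$, start with the singleton $r(i,m)$. If the type of $i$ occurs in $\supp(p)$, add one point from each further block that $p$ allows for this type at level $m$. Each column of $p$ below level $n$ extends uniquely to a column of $q$. So $q\leq_np$ and $q\wedge s=r$.

Now let open dense sets $\mathcal{D}_k$ and a normal $p_0$ be given. Having $p_k$, let a bookkeeping choose $i\in\supp(p_k)$. Take $n_k$ larger than the previous choices and such that $p_k(i,m)$ is $k$-large for some $m<n_k$. Then take $p_{k+1}\leq_{n_k}p_k$ as above for $\mathcal{D}_k$. Below the fusion $q$, the finitely many conditions $p_{k+1}\wedge s\in\mathcal{D}_k$, for $s\in\pos(p_{k+1},n_k)$, are predense. Performing each step inside a countable elementary submodel, with the $\mathcal{D}_k$ listing its open dense sets, gives properness. If $\mathcal{D}_k$ consists of the conditions deciding $\dot y\res k$, let $f(z)\res k$ be the value decided by $q\wedge(z\res n_k)$.

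For the chain condition, associate with $p$ the countable function that sends each $i\in\supp(p)$ to $(p(i,n))_{n\in\omega}$, and each type occurring in $\supp(p)$ to the sequence of sets of blocks allowed for it. By CH and the $\Delta$-system lemma, among any $\aleph_2$ conditions there are two whose functions agree on their common domain. Their union is a condition.
\end{proof}

The main fusion argument follows the pattern of the faithful conditions of \cite{gg,bg}.

\begin{lem}\label{sections}
Let $p$ be normal, and suppose that $J=\supp(p)\cap I_\xi$ is nonempty. Let $f:[p]\to Y$ be continuous, and suppose that $f(z)(n)$ lies in the same block as $z(i,n)$ for all $z\in[p]$, $i\in J$ and $n\in\omega$. Then there is $q\leq p$, with the same support, such that $(f(z),f(z'))\notin H$ whenever $z,z'\in[q]$ agree on $J$.
\end{lem}

\begin{proof}
We build a fusion sequence $(p_k,n_k)_{k\in\omega}$ of conditions with support $\supp(p)$. Writing $T_k=\prod_{m\geq n_k}Z_m(p_k)$, we require that any $s,s'\in\pos(p_k,n_k)$ that agree on $J$ satisfy one of the following:
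\begin{itemize}
\item[(i)] $f(s^\smallfrown t)=f(s'^\smallfrown t)$ for all $t\in T_k$;
\item[(ii)] $(f(s^\smallfrown t),f(s'^\smallfrown t'))\notin H$ for all $t,t'\in T_k$.
\end{itemize}
Start with $p_0=p$ and $n_0=0$, where (i) is trivial.

Given $p_k$ and $n_k$, let a bookkeeping choose $i\in\supp(p)$. Take $n\geq n_k$ such that $A=p_k(i,n)$ is $(k+2)$-large. Then $i$ is the leader at level $n$, and we identify the columns at that level with the elements of $A$. Obtain $r$ from $p_k$ by reducing each level in $[n_k,n)$ to one column. Put
\[n_{k+1}=n+1,\qquad U=\pos(r,n),\qquad T=\prod_{m>n}Z_m(r).\]
We write the elements of $[r]$ as triples $(u,v,t)\in U\times A\times T$. Any $u,u'\in U$ that agree on $J$ still satisfy (i) or (ii), with $A\times T$ in place of $T_k$.

\emph{Case 1: $i\in J$.} Let $p_{k+1}=r$. If $(u,v)$ and $(u',v')$ agree on $J$, then $v=v'$. So they inherit (i) or (ii) from $u$ and $u'$.

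\emph{Case 2: $i\notin J$.} All columns at level $n$ now agree on $J$. Hence there is $j_0$ with $f(z)(n)\in H_{n,j_0}$ for all $z\in[r]$.

There is a nonempty open $O\subseteq T$ such that, for all $u\in U$ and $v,v'\in A$, the functions $f(u,v,\cdot)$ and $f(u,v',\cdot)$ agree everywhere on $O$ or nowhere on $O$. To find it, go through the finitely many triples $(u,v,v')$, each time passing to the open subset where the two functions differ, if that subset is nonempty.

Fix $t^*\in O$, and apply Lemma \ref{finite} to the functions $g_u(v)=f(u,v,t^*)$. This gives a $(k+1)$-large $A'\subseteq A$ such that every $g_u[A']$ is $H$-independent. If $v,v'\in A'$ and $g_u(v)\neq g_u(v')$, then the pair $(g_u(v),g_u(v'))$ lies outside the closed set $H\cup\Id_Y$. So, by fixing finitely many columns of $t^*$, we obtain a neighborhood $O'\subseteq O$ of $t^*$ such that
\[(f(u,v,t),f(u,v',t'))\notin H\tag{$*$}\]
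for all such $u,v,v'$ and all $t,t'\in O'$. Obtain $p_{k+1}$ from $r$ by fixing these finitely many columns and keeping, at level $n$, only the columns in $A'$. Thus $T_{k+1}=O'$.

Let $(u,v),(u',v')\in U\times A'$ agree on $J$. If $u,u'$ satisfy (ii), then so do $(u,v),(u',v')$. Otherwise $u,u'$ satisfy (i), so $f(u',v',\cdot)=f(u,v',\cdot)$. If $g_u(v)=g_u(v')$, then $(u,v),(u',v')$ satisfy (i) by the choice of $O$. If not, they satisfy (ii) by $(*)$.

In both cases $p_{k+1}\leq_{n_k}p_k$, and $p_{k+1}(i,n)$ is $(k+1)$-large. Let $q$ be the fusion, and let $z,z'\in[q]$ agree on $J$. If $z\res n_k$ and $z'\res n_k$ satisfy (ii) for some $k$, we are done. Otherwise they satisfy (i) for every $k$. Then $f$ takes the value $f(z)$ at each point $(z'\res n_k)^\smallfrown(z\res[n_k,\omega))$. These points converge to $z'$, so $f(z')=f(z)$, and again there is no edge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
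By Lemma \ref{reading}, $\mathbb{P}$ preserves cofinalities. Every real of the extension is the value of a ground model continuous function at $x\res K$, for a countable ground model set $K\subseteq I$. Hence $2^{\aleph_0}\leq\mu$ in the extension. Fix $\xi<\theta$.

We first show that $\chi_B(G_{b_\xi})\leq\kappa_\xi$. In the ground model, consider the pairs $(J,R)$ where $J\subseteq I_\xi$ is countable and $R\subseteq Y^J\times Y$ is a compact set all of whose vertical sections are $H$-independent. There are at most $\kappa_\xi^{\aleph_0}\cdot2^{\aleph_0}=\kappa_\xi$ such pairs. By $\boldsymbol{\Pi}^1_1$-absoluteness, each section $R_{x\res J}$ is a compact $H$-independent set in the extension. We claim that these sections cover $Y_{b_\xi}$.

Let $\dot y$ be a name for a point of $Y_{b_\xi}$. Below any given condition, Lemma \ref{reading} provides a normal $p$ whose support meets $I_\xi$, and a continuous $f$ reading $\dot y$ below $p$. For $z\in[p]$ and $n\in\omega$, a condition $p\wedge(z\res m)$ with $m$ large decides both $\dot y(n)$ and $\dot b_\xi(n)$. So $f$ satisfies the hypothesis of Lemma \ref{sections}. With $q$ and $J$ as in that lemma, the set
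\[R=\{(z\res J,f(z))\ |\ z\in[q]\}\]
has independent sections, and $q\Vdash\dot y\in R_{\dot x\res J}$. This proves the claim.

For the reverse inequality, consider fewer than $\kappa_\xi$ Borel $G_{b_\xi}$-independent sets in the extension. Each has a code of the form $g(x\res K)$, with $g$ and the countable set $K$ in the ground model. Since $\kappa_\xi$ is uncountable, some $i\in I_\xi$ lies outside all these sets $K$. We show that $x_i$ is not covered.

Otherwise, for one of these pairs $(g,K)$, some $p$ with $i\in\supp(p)$ forces that $g(\dot x\res K)$ codes an $H$-independent set containing $\dot x_i$. Choose $n$ and adjacent $v,v'\in p(i,n)$. They lie in the same block, so interchanging them in the entry $(i,n)$ defines an automorphism of $\mathbb{P}$ that fixes $p$. Take a generic filter that contains $p$ and gives $x_i(n)=v$. Its image under the automorphism also contains $p$, and yields the same extension and the same code $g(x\res K)$. Its $i$-th point differs from $x_i$ only in taking the value $v'$ at $n$. So the coded set contains two adjacent points, a contradiction.
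\end{proof}

The map sending $y\in Y$ to its graph, coded as an element of $2^\omega$, is an injective homomorphism from $H$ to $E_0$. So in the model of Corollary \ref{all}, every non-smooth countable Borel equivalence relation has Borel chromatic number $2^{\aleph_0}$.

\section{Applications to regularity properties and to choice}\label{regularity}

An \emph{$E_0$-tree} is a tree whose branches are the concatenations $u_0^{z(0)}u_1^{z(1)}\cdots$, for $z\in2^\omega$, where each $u_n^0,u_n^1$ is a fixed pair of distinct binary words of equal length. A set $A\subseteq2^\omega$ is \emph{$\mathbb{E}_0$-measurable} iff every $E_0$-tree has an $E_0$-subtree whose branches lie all inside $A$ or all outside $A$. It is \emph{$\mathbb{E}_0$-null} iff the second alternative can always be achieved. By the usual fusion argument, the $\mathbb{E}_0$-null sets form a proper $\sigma$-ideal.

A Borel set contains the branches of no $E_0$-tree iff it is a countable union of Borel partial transversals \cite[Lemma 2.3.29]{zap04}. Ikegami's theorem therefore takes the following form for $\mathbb{E}_0$; see also \cite{bk} and \cite[Section 4]{bg}.

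\begin{fact}[Theorem 1.3 of \cite{ikegami}]\label{ik}
All $\boldsymbol{\Delta}^1_2$ sets are $\mathbb{E}_0$-measurable iff, for every real $a$, some real lies outside all Borel partial transversals of $E_0$ coded in $L[a]$.
\end{fact}

Rettich and Serafin \cite[Theorem 4.4]{rs} showed that, if the reals have a $\boldsymbol{\Delta}^1_2$ well-ordering, then every locally countable Borel graph $G$ has a $\boldsymbol{\Delta}^1_2$ coloring with $\chi(G)$ colors, where $\chi(G)$ is the ordinary chromatic number. We can say exactly when this conclusion holds.

\begin{thm}\label{delta}
The following are equivalent:
\begin{itemize}
\item[(1)] some $\boldsymbol{\Delta}^1_2$ set is not $\mathbb{E}_0$-measurable;
\item[(2)] every countable Borel equivalence relation has a $\boldsymbol{\Delta}^1_2$ transversal;
\item[(3)] every locally countable Borel graph $G$ has a $\boldsymbol{\Delta}^1_2$ coloring with $\chi(G)$ colors;
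\item[(4)] some non-smooth countable Borel equivalence relation has a $\boldsymbol{\Sigma}^1_2$ transversal.
\end{itemize}
\end{thm}

\begin{proof}
Throughout, Borel functions $f_n$ enumerate the relation $E$ under consideration. A $\boldsymbol{\Sigma}^1_2$ transversal $T$ of $E$ is automatically $\boldsymbol{\Delta}^1_2$, since $x\notin T$ iff $f_n(x)\in T\setminus\{x\}$ for some $n$.

(1) $\Rightarrow$ (2). By Fact \ref{ik}, there is a real $a$ such that the Borel partial transversals of $E_0$ coded in $L[a]$ cover $2^\omega$. We may assume that $a$ also codes $X$ and $(f_n)_{n\in\omega}$. Countably many meager sets cannot cover $2^\omega$, so $\omega_1^{L[a]}=\omega_1$.

Let $c_\lambda$ be the $<_{L[a]}$-least ladder on $\lambda$. Let $\sigma(y)$ be the point of $[y]_{E_0}$ in the partial transversal with the $<_{L[a]}$-least code among those meeting $[y]_{E_0}$. Being a code for a Borel partial transversal is a $\Pi^1_1$ property. So both $\lambda\mapsto c_\lambda$ and $\sigma$ are $\Sigma_1$-definable from $a$ over the hereditarily countable sets.

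A point $x$ belongs to the transversal of Theorem \ref{selection} iff there is a countable sequence $(r_\beta\res[x]_E)_{\beta\leq\alpha}$ that obeys the recursion and whose first constant term has value $x$. This condition is again $\Sigma_1$ over the hereditarily countable sets, and hence $\boldsymbol{\Sigma}^1_2$ \cite[Lemma 25.25]{jech}.

(2) $\Rightarrow$ (3). Take $E\supseteq G$ as in Fact \ref{enumeration}, with a $\boldsymbol{\Delta}^1_2$ transversal $T$. Let $t(x)$ be the point of $T\cap[x]_E$, and let $n(x)$ be the least $n$ with $f_n(t(x))=x$. Then $x\mapsto n(x)$ is a $\boldsymbol{\Delta}^1_2$ coloring with countably many colors, which suffices if $\chi(G)$ is infinite. If $\chi(G)=k$ is finite, let $e_t$ be the lexicographically least $k$-coloring of the graph $\{(m,n)\ |\ (f_m(t),f_n(t))\in G\}$ on $\omega$. By K\"onig's lemma, $t\mapsto e_t$ is Borel. Now color $x$ with $e_{t(x)}(n(x))$.

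(3) $\Rightarrow$ (4). Color $E_0$ with natural numbers, and choose from each class the point of least color.

(4) $\Rightarrow$ (1). Let $T$ be a $\boldsymbol{\Sigma}^1_2$ transversal of a non-smooth $E$, define $t$ as above, and let $\pi$ be a continuous embedding of $E_0$ into $E$ \cite{hkl}. The sets
\[A_n=\{y\in2^\omega\ |\ \pi(y)=f_n(t(\pi(y)))\}\]
are $\boldsymbol{\Delta}^1_2$ partial transversals of $E_0$ that cover $2^\omega$. Every $E_0$-tree has two distinct equivalent branches, so an $\mathbb{E}_0$-measurable partial transversal is $\mathbb{E}_0$-null. Hence some $A_n$ is not $\mathbb{E}_0$-measurable.
\end{proof}

Without the axiom of choice, transversals of Borel equivalence relations are studied as weak choice principles, usually in extensions of the Solovay model \cite{lz}. Theorem \ref{selection} shows that any separation of these principles among non-smooth countable Borel equivalence relations needs an inaccessible cardinal.

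\begin{cor}[ZF+DC]\label{choice}
If one non-smooth countable Borel equivalence relation has a transversal, then either all countable Borel equivalence relations have transversals, or $\omega_1$ is inaccessible in $L$.
\end{cor}

\begin{proof}
As in the last part of the previous proof, $2^\omega$ is covered by a sequence of partial transversals of $E_0$. Using the first one that meets each class, we obtain a total oracle. By DC, $\omega_1$ is regular. If it is not inaccessible in $L$, then it is a successor cardinal of $L$, so $\omega_1=\omega_1^{L[a]}$ for some real $a$. Then $L[a]$ contains a ladder system, and Theorem \ref{selection} applies to every countable Borel equivalence relation.
\end{proof}

\section{Questions}\label{questions}

The term $\cf([\kappa]^\omega)$ appears in Theorem \ref{main} because the recursion consults infinitely many partial transversals on a single class. By Corollary \ref{all}, a Borel chromatic number can have countable cofinality, but we do not know whether this can happen for $E_0$.

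\begin{quest}
Does ZFC prove that $\chi_B(E)=\chi_B(E_0)$ for every non-smooth countable Borel equivalence relation $E$? Is $\chi_B(E_0)=\aleph_\omega$ consistent?
\end{quest}

The ladder system is used only to pass limit stages, and we have not been able to remove it.

\begin{quest}
Does ZF+DC prove that, if $E_0$ has a transversal, then so does every countable Borel equivalence relation?
\end{quest}

Finally, Claim \ref{limit} uses that each point of a class enumerates the whole class. This fails for graphs that are locally countable in only one direction, such as the comparability graph of Turing reducibility.

\begin{quest}
Does Theorem \ref{main} hold for all graphs generated by countably many Borel functions?
\end{quest}

\begin{thebibliography}{99}

\bibitem{ak} S. Adams and A. S. Kechris. Linear algebraic groups and countable Borel equivalence relations. \emph{J. Amer. Math. Soc.} 13 (2000), 909--943.

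\bibitem{bg} R. Banerjee and M. Gaspar. Borel chromatic numbers of locally countable $F_\sigma$ graphs and forcing with superperfect trees. arXiv:2208.07764, 2022.

\bibitem{bk} J. Brendle and Y. Khomskii. Polarized partitions on the second level of the projective hierarchy. \emph{Ann. Pure Appl. Logic} 163 (2012), 1345--1357.

\bibitem{djk} R. Dougherty, S. Jackson and A. S. Kechris. The structure of hyperfinite Borel equivalence relations. \emph{Trans. Amer. Math. Soc.} 341 (1994), 193--225.

\bibitem{erdos} P. Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.} 11 (1959), 34--38.

\bibitem{gg} M. Gaspar and S. Geschke. Borel chromatic numbers of closed graphs and forcing with uniform trees. arXiv:2208.06914, 2022.

\bibitem{geschke} S. Geschke. Weak Borel chromatic numbers. \emph{Math. Log. Q.} 57 (2011), 5--13.

\bibitem{gs} M. Goldstern and S. Shelah. Many simple cardinal invariants. \emph{Arch. Math. Logic} 32 (1993), 203--221.

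\bibitem{hkl} L. A. Harrington, A. S. Kechris and A. Louveau. A Glimm--Effros dichotomy for Borel equivalence relations. \emph{J. Amer. Math. Soc.} 3 (1990), 903--928.

\bibitem{ikegami} D. Ikegami. Forcing absoluteness and regularity properties. \emph{Ann. Pure Appl. Logic} 161 (2010), 879--894.

\bibitem{jech} T. Jech. \emph{Set Theory}. Third millennium edition, Springer, 2003.

\bibitem{kechris} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{kst} A. S. Kechris, S. Solecki and S. Todor\v{c}evi\'c. Borel chromatic numbers. \emph{Adv. Math.} 141 (1999), 1--44.

\bibitem{ks} J. Kellner and S. Shelah. Creature forcing and large continuum: the joy of halving. \emph{Arch. Math. Logic} 51 (2012), 49--70.

\bibitem{lz} P. B. Larson and J. Zapletal. \emph{Geometric Set Theory}. American Mathematical Society, 2020.

\bibitem{ps} M. Po\'or and S. Shelah. On the weak Borel chromatic number and cardinal invariants of the continuum. arXiv:2302.10141, 2023.

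\bibitem{rs} A. Rettich and L. Serafin. Projective chromatic numbers. arXiv:2604.21813, 2026.

\bibitem{zap04} J. Zapletal. Descriptive set theory and definable forcing. \emph{Mem. Amer. Math. Soc.} 167 (2004), no. 793.

\bibitem{zap19} J. Zapletal. Hypergraphs and proper forcing. \emph{J. Math. Log.} 19 (2019). arXiv:1710.10650.

\end{thebibliography}

\end{document}
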